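\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{introalgo}{Algorithm}

\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\title[Automorphisms via an invariant polarization]
{Automorphisms of Mori dream spaces\\ via an invariant polarization}
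\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hausen, Keicher and Wolf showed that the Hopf algebra of the
automorphism group of a Mori dream space can be computed from the Cox
ring and an ample class. We give a short proof. It writes down a very
ample class fixed by all automorphisms and then presents the Hopf
algebra by three matrix equations. We also derive by hand their list
of automorphism groups of general singular cubic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

This note is about computing the automorphism group of a \emph{Mori
dream space}, that is, of a normal projective variety $X$ for which
both the divisor class group $\Cl(X)$ and the Cox ring
$$
\mathcal{R}(X) \ = \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\OO(D))
$$
are finitely generated. We work over an algebraically closed field
$\KK$ of characteristic zero. Torsion in $\Cl(X)$ is allowed, and $X$
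need not be $\QQ$-factorial.

Cox~\cite{Co} described the automorphisms of a complete simplicial
toric variety by lifting them to the Cox ring. Arzhantsev, Hausen,
Herppich and Liendo~\cite{ArHaHeLi} established such a lifting for all
Mori dream spaces. Building on this, Hausen, Keicher and Wolf obtained
an algorithm with the following specification as the main result
of~\cite{HaKeWo}. Our version is Algorithm~\ref{algo:autx}.

\begin{introalgo}
\emph{Input:} homogeneous generators and relations for the Cox ring of
a Mori dream space $X$, together with an ample class of $X$.
\emph{Output:} generators and relations for the Hopf algebra
$\OO(\Aut(X))$.
\end{introalgo}

The proof in~\cite{HaKeWo} lifts automorphisms from $X$ to the Cox
ring, and from there to the polynomial ring of a minimal presentation.
After enumerating the symmetries of the generator degrees, it undoes
the two liftings by an image computation and an invariant ring
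computation. The implementation~\cite{Ke2} takes the same route, and we
know of no other proof.

We need none of these steps. The automorphisms of $X$ permute the rays
of the semiample cone. Hence an explicit multiple of the sum of the
primitive ray generators is an invariant very ample class, and in the
associated embedding every automorphism is linear. Viewing the
projective linear group as the automorphism group of a matrix algebra,
we get the relations, the comultiplication, the counit and the antipode
in closed form. The gain lies in the proof: our embedding can be large,
and we make no claim about running times.

The ingredients have known origins. That a rational polyhedral nef cone
yields an invariant ample class is the usual argument for showing that
$\Aut(X)$ is then an algebraic group; see Brion~\cite{Br} and
also~\cite{Na}. Yasuda~\cite{Ya} uses such cones, together with Hilbert
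schemes, for the isomorphism problem. The linearity of automorphisms
fixing a very ample class is classical; see~\cite[Sec.~4]{Qu} for a
recent account. Lemma~\ref{lem:cone} is the description of the
semiample cone from~\cite{BeHa,ArDeHaLa}, which is also used
in~\cite{HaKeWo}, and Lemma~\ref{lem:gen} is the standard argument on
multiples of lattice polytopes from~\cite{EwWe,BrGuTr}. We include
proofs of both. Our contribution is to combine these ideas into the
explicit Constructions~\ref{constr:class} and~\ref{constr:hopf}.

For a cubic surface, the hyperplane class is already invariant. This
lets us prove the following result of~\cite{HaKeWo} without Cox rings
and without a computer, starting from the classification by Bruce and
Wall~\cite{BrWa}; see Theorem~\ref{thm:cubic}.

\begin{introtheorem}
For each of the seven ADE singularity types of singular cubic surfaces
that depend on parameters, the general surface $X \subseteq \PP^3$ of
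that type has the following automorphism group.
{\footnotesize
$$
\begin{array}{cccccccc}
\hline
\text{type} & A_3 & A_2A_1 & 2A_2 & 3A_1 & A_2 & 2A_1 & A_1 \\
\hline
\Aut(X) & \ZZ/2\ZZ & \{1\} & \KK^* \rtimes \ZZ/2\ZZ & S_3 & \{1\}
& \ZZ/2\ZZ & \{1\} \\
\hline
\end{array}
$$}
\end{introtheorem}

Section~\ref{sec:class} constructs the invariant class,
Section~\ref{sec:hopf} gives the equations and the algorithm, and
Section~\ref{sec:cubic} treats the cubic surfaces. The further results
of~\cite{HaKeWo}, on general graded algebras, dimension bounds and
toric ambient varieties, are neither used nor reproved.

\tableofcontents

\section{An invariant very ample class}
\label{sec:class}

The goal of this section is Proposition~\ref{prop:class}, which
produces an invariant very ample class from an arbitrary ample one.

Let $X$ be a Mori dream space of positive dimension, set $K := \Cl(X)$
and let $w \in K$ be ample. Write the Cox ring as
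$R = \KK[T_1,\ldots,T_r]/I$, where the class $f_i$ of $T_i$ is
homogeneous of degree $w_i \in K$. We discard constant generators and
so assume $f_i \notin R_0 = \KK$. For $v \in K$, put
$R(v) := \bigoplus_{l \ge 0} R_{lv}$. If $v$ is ample, then
$X = \Proj R(v)$.

We use only the basic dictionary between $R$ and divisors,
see~\cite[Sec.~1.5]{ArDeHaLa}. Each nonzero $f \in R_v$ has an
effective Weil divisor $D(f)$ of class $v$, all effective divisors
arise in this way, and $D(fg) = D(f)+D(g)$. For $0 \ne g \in R_v$, the
map $f \mapsto f/g$ identifies $R_v$ with $\Gamma(X,\OO(D(g)))$, and
$f/g$ has the divisor $D(f)-D(g)$. In particular, $D(f) \le D(h)$
implies that $f$ divides $h$.

Say that a homogeneous $f$ \emph{vanishes at} $x \in X$ if $f=0$ or $x$
lies in the support of $D(f)$. The elements of $R_v$ vanishing at $x$
form a vector subspace: if some $g \in R_v$ does not vanish at $x$,
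they form the kernel of $f \mapsto (f/g)(x)$.

Fix a splitting $K = \ZZ^k \oplus K_{\rm tors}$ and let $Q$ be the
$k \times r$ matrix whose columns are the $\ZZ^k$-parts of the $w_i$.
It has rank $k$, because effective classes generate $K$. A nonzero
effective divisor on $X$ is never principal, so
\begin{equation}
\label{eq:pointed}
\ker(Q) \cap \QQ^r_{\ge 0} \ = \ \{0\}.
\end{equation}

\begin{construction}
\label{constr:class}
With $z$ running through the zero set $V(I) \subseteq \KK^r$, define
cones in $K_\QQ = \QQ^k$ by
$$
\sigma_z \ := \ \cone(w_i;\ z_i \ne 0),
\qquad\qquad
\lambda \ := \ \bigcap_{w \in \sigma_z} \sigma_z .
$$
The cone $\lambda$ is polyhedral, and it contains no line
by~\eqref{eq:pointed}. Let $v \in \ZZ^k \subseteq K$ be the sum of the
primitive generators of its extremal rays. Let $t$ be the order of
$K_{\rm tors}$ and $m > 0$ the least common multiple of the nonzero
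$k \times k$ minors of $Q$. Set
$$
u \ := \ rtm \cdot v \ \in \ K .
$$
\end{construction}

\begin{proposition}
\label{prop:class}
The class $u$ is very ample and fixed by $\Aut(X)$.
\end{proposition}

Two lemmas prepare the proof. The \emph{semiample cone} of $X$ consists
of the elements of $K_\QQ$ having a positive multiple that comes from a
base point free class.

\begin{lemma}
\label{lem:cone}
The cone $\lambda$ is the semiample cone of $X$.
\end{lemma}

\begin{proof}
For $x \in X$, let $\tau_x$ be the cone over those $w_i$ for which
$f_i$ does not vanish at $x$. The homogeneous components of $R$ are
spanned by monomials in the $f_i$. So $x$ is not a base point of a
given class if and only if that class is the degree of a monomial not
vanishing at $x$. As only finitely many sets of indices occur, the
semiample cone is the intersection of all $\tau_x$. In particular, each
$\tau_x$ contains $w$. It suffices to show that each $\tau_x$ equals
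some $\sigma_z$, and that each $\sigma_z$ containing $w$ contains
some~$\tau_x$.

Given $x$, let $g$ be the product of the $f_i$ not vanishing at $x$.
The homogeneous elements vanishing at $x$ span an ideal that contains
no power of $g$. By the Nullstellensatz, this ideal has a zero
$z \in V(I)$ with $g(z) \ne 0$. Then $\sigma_z = \tau_x$.

Given $z$ with $w \in \sigma_z$, some monomial of positive degree in
$R(w)$ is nonzero at~$z$. Thus $z$ defines a point
$x \in \Proj R(w) = X$ such that $h \in R_{lw}$ vanishes at $x$ if and
only if $h(z)=0$. Suppose that $f_i$ does not vanish at $x$. Since $w$
is ample, some class $lw$ with $l > 0$ contains a divisor
$D(h) \ge D(f_i)$ avoiding $x$. Then $f_i$ divides $h$ and
$h(z) \ne 0$, so $z_i \ne 0$. Hence $\tau_x \subseteq \sigma_z$.
\end{proof}

\begin{lemma}
\label{lem:gen}
The algebra $R(u)$ is generated by $R_u$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pointed}, the set
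$\Pi := \{a \in \QQ^r_{\ge 0};\ Qa = tmv\}$ is a polytope. A vertex $p$
of $\Pi$ is supported on $k$ linearly independent columns of $Q$, so
Cramer's rule gives $p \in t\ZZ^r$. As $t$ annihilates $K_{\rm tors}$,
the monomial $T^p$ has degree $tmv$ in $K$.

Let $T^a$ be a monomial of degree $lu$ with $l \ge 2$. Then
$a \in lr\Pi$. Since $\dim \Pi < r$, Carath\'eodory's theorem provides
vertices $p_1,\ldots,p_r$, not necessarily distinct, with
$$
a \ = \ c_1p_1 + \ldots + c_rp_r,
\qquad c_j \ \ge \ 0,
\qquad c_1 + \ldots + c_r \ = \ lr .
$$
The integer parts of the $c_j$ sum to more than $lr-r \ge r$. Thus
$T^a$ is divisible by a product of $r$ of the $T^{p_j}$, with
repetitions allowed. This product has degree $u$, and the claim follows
by induction on $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
An automorphism of $X$ acts on the lattice $K/K_{\rm tors}$ and
preserves the semiample cone $\lambda$. So it permutes the primitive
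ray generators and fixes $v$ up to torsion. Hence it fixes $tv$
and~$u$.

The image of $w$ in $K_\QQ$ is a nonnegative combination of the ray
generators, so $lv-w \in \lambda$ for large $l$. Thus $lv = w+(lv-w)$
is the sum of an ample and a semiample class, and $u$ is ample. By
Lemma~\ref{lem:gen}, the linear system of $u$ has no base points and
embeds $X = \Proj R(u)$ into projective space.
\end{proof}

\section{Computing the Hopf algebra}
\label{sec:hopf}

We now turn an invariant very ample class into a presentation of
$\OO(\Aut(X))$. Besides linear algebra, we use the Skolem--Noether
theorem, by which the automorphism group of the algebra $\End(V)$ is
$\PGL(V)$ acting by conjugation, and Cartier's theorem, by which
commutative Hopf algebras in characteristic zero are
reduced~\cite[Sec.~11.4]{Wa}.

\begin{construction}
\label{constr:hopf}
Let $u \in K$ be very ample and let $b_1,\ldots,b_n$ be a basis of
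$V := R_u$. The ideal $J$ of $X \subseteq \PP(V^*)$ is the kernel of
$$
\KK[Y_1,\ldots,Y_n] \ \to \ R, \qquad Y_i \ \mapsto \ b_i .
$$
Choose $d \ge 1$ such that $J$ is generated in degrees at most $d$, and
let $N \subseteq V^{\otimes d}$ be the preimage of
$J_d \subseteq {\rm Sym}^d V$. Put $E := \End(V)$ and choose a
projection
$$
P \ \in \ \End(V^{\otimes d}) \ = \ E^{\otimes d}
$$
with image $N$. Using the matrix units $e_{ij} \in E$ and $n^4$
variables $y_{ij}^{pq}$, write the generic linear map
$\alpha \colon E \to E$ as
$\alpha(e_{ij}) = \sum_{p,q} y_{ij}^{pq} e_{pq}$. Let $\mathcal{H}$ be
the quotient of $\KK[y_{ij}^{pq}]$ by the entries of the equations
\begin{equation}
\label{eq:three}
\alpha(e)\alpha(e') = \alpha(ee'),
\qquad
\tr \alpha(e) = \tr e,
\qquad
(1-P) \cdot \alpha^{\otimes d}(P) = 0,
\end{equation}
where $e$ and $e'$ run through the matrix units.
\end{construction}

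\begin{proposition}
\label{prop:hopf}
In Construction~\ref{constr:hopf}, assume that $\Aut(X)$ fixes $u$.
\begin{enumerate}
\item[(i)]
The algebraic group $\Aut(X)$ is the stabilizer $G \subseteq \PGL(V)$
of $X$.
\item[(ii)]
We have $\OO(\Aut(X)) \cong \mathcal{H}$. The comultiplication, the
counit and the antipode send $y_{ij}^{pq}$ to, respectively,
\begin{equation}
\label{eq:structure}
\sum_{a,b} y_{ab}^{pq} \otimes y_{ij}^{ab},
\qquad\qquad
\delta_{ip}\delta_{jq},
\qquad\qquad
y_{qp}^{ji}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For~(i), consider the restriction homomorphism $G \to \Aut(X)$. An
automorphism of $X$ fixes $u$ and therefore is induced by a linear
automorphism of the space of sections $V$. This gives surjectivity. If
an element of $G$ fixes $X$ pointwise, then the irreducible cone over
$X$ lies in a single eigenspace of a representing matrix. As this cone
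spans $V^*$, the element is trivial. So $G \to \Aut(X)$ is bijective
and hence, in characteristic zero, an isomorphism of algebraic groups.

For~(ii), we first solve~\eqref{eq:three} over any commutative
$\KK$-algebra $B$. The first two equations imply that $\alpha$
preserves the perfect pairing $\tr(ee')$ on $E_B := E \otimes B$. Thus
$\alpha$ is invertible, with inverse its adjoint. So these two
equations describe the group of trace preserving $B$-algebra
automorphisms of $E_B$. For such an $\alpha$, the third equation says
that $\alpha^{\otimes d}$ maps the right ideal
$$
L \ := \ P \cdot E_B^{\otimes d}
\ = \ \{\Phi \in E_B^{\otimes d};\ (1-P)\Phi = 0\}
$$
into itself. Since $L$ comes from a vector subspace of $E^{\otimes d}$,
the map $\alpha^{\otimes d}$ is then block triangular with invertible
determinant, and so $\alpha^{\otimes d}(L) = L$. Consequently, the
solutions form a group for every $B$. This makes $\mathcal{H}$ a Hopf
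algebra, and~\eqref{eq:structure} expresses composition, the identity
and the adjoint. By Cartier's theorem, $\mathcal{H}$ is reduced.

It remains to see that the solutions over $\KK$ form $G$. By
Skolem--Noether, the first two equations say that $\alpha$ is
conjugation by some $A \in \GL(V)$. Then $\alpha^{\otimes d}(P)$ is a
projection onto $A^{\otimes d}(N)$. So the third equation says that $A$
preserves $N$, or equivalently $J_d$. As $X$ is the zero set of $J_d$,
this means that $A$ stabilizes $X$.
\end{proof}

As for any exact algorithm, the coefficients of the input are taken
from a subfield of $\KK$ with effective arithmetic. All computations
stay in that subfield.

\begin{algorithm}[Computing $\OO(\Aut(X))$]
\label{algo:autx}
\emph{Input:} a homogeneous presentation $R = \KK[T_1,\ldots,T_r]/I$ of
the Cox ring of a Mori dream space $X$, and an ample class $w \in K$.
\begin{itemize}
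\item
List the subsets $F \subseteq \{1,\ldots,r\}$ with
$w \in \cone(w_i;\ i \in F)$ and
$$
1 \ \notin \ I + \langle T_i;\ i \notin F \rangle
+ \Bigl\langle 1 - T_0 \prod_{i \in F} T_i \Bigr\rangle
\ \subseteq \ \KK[T_0,\ldots,T_r].
$$
Intersect their cones to obtain $\lambda$.
\item
Form the class $u$ of Construction~\ref{constr:class} and select a
basis of $R_u$ among the finitely many monomials of degree $u$.
\item
Compute the ideal $J$ of Construction~\ref{constr:hopf} by elimination,
read off $d$, and compute $P$ by linear algebra.
\end{itemize}
\emph{Output:} the generators $y_{ij}^{pq}$, the
relations~\eqref{eq:three} and the maps~\eqref{eq:structure}. They
present the Hopf algebra $\OO(\Aut(X))$.
\end{algorithm}

\begin{proof}
By the Nullstellensatz, the displayed condition holds if and only if
$F = \{i;\ z_i \ne 0\}$ for some $z \in V(I)$; this is the usual test,
compare~\cite{Ke1}. So the first step yields the cone $\lambda$ of
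Construction~\ref{constr:class}. Every step is a finite computation
with Gr\"obner bases, polyhedral cones or matrices. The output is
correct by Propositions~\ref{prop:class} and~\ref{prop:hopf}.
\end{proof}

Proposition~\ref{prop:hopf} accepts any invariant very ample class, and
one may know a much smaller one than that of
Construction~\ref{constr:class}.

\begin{example}
The running example of~\cite{HaKeWo} is the Gorenstein del Pezzo
surface with $K = \ZZ^2 \oplus \ZZ/2\ZZ$ and
$$
I \ = \ \langle T_1T_2+T_3^2+T_4^2 \rangle,
\qquad
[w_1,\ldots,w_5] \ = \
\left[
\begin{array}{rrrrr}
1 & 1 & 1 & 1 & 1 \\
1 & -1 & 0 & 0 & 1 \\
\bar 1 & \bar 1 & \bar 1 & \bar 0 & \bar 0
\end{array}
\right].
$$
For $w = (2,1,\bar 0)$, we find $\lambda = \cone((1,0),(1,1))$ and
$t=m=2$, so $u = (40,20,\bar 0)$. Here the anticanonical class
$(3,1,\bar 1)$ serves as well. Its sections $T_1T_3^2$, $T_1T_4^2$,
$T_3T_4T_5$, $T_2T_5^2$ embed the surface as the cubic
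$Y_1Y_2Y_4 + Y_3^2(Y_1+Y_2) = 0$, and Construction~\ref{constr:hopf}
applies with $n=4$ and $d=3$.
\end{example}

\section{Application to cubic surfaces}
\label{sec:cubic}

Singular cubic surfaces with ADE singularities are classified
in~\cite{BrWa}. Sakamaki~\cite{Sa} found the automorphism groups for
the types without parameters, and the remaining seven types are treated
in~\cite{HaKeWo} by computing with their Cox rings. The type $2A_2$,
where the group is infinite, is also covered by~\cite{ChPr,Vi}.

\begin{theorem}
\label{thm:cubic}
Let $X \subseteq \PP^3$ be a general cubic surface of one of the
following singularity types. Then $\Aut(X)$ is trivial for $A_1$, $A_2$
and $A_2A_1$, it is $\ZZ/2\ZZ$ for $2A_1$ and $A_3$, it is $S_3$ for
$3A_1$, and it is $\KK^* \rtimes \ZZ/2\ZZ$ for $2A_2$.
\end{theorem}

The embedding of $X$ is anticanonical, so all automorphisms are linear
by Proposition~\ref{prop:hopf}~(i). Take coordinates $x,y,z,s$ such
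that $p = [0,0,0,1]$ is a singular point. Then $X$ has an equation
$$
s \, q(x,y,z) + c(x,y,z) \ = \ 0
$$
with coprime forms $q$ and $c$ of degrees two and three. Let
$C \subseteq \PP^2$ be the conic $q=0$. We use the following facts
from~\cite[Lemmas~2 and~3]{BrWa}.
\begin{itemize}
\item
The point $p$ is a node, that is, of type $A_1$, if and only if $C$ is
smooth.
\item
If $p$ has type $A_2$ or $A_3$, we can take $q = xy$. For this $q$, the
type is $A_2$ if and only if $z^3$ occurs in $c$. It is $A_3$ if and
only if $z^3$ does not occur in $c$ but $xz^2$ and $yz^2$ both do.
\item
In these cases, projection from $p$ matches the other singular points
of $X$ with the multiple zeros of $c$ on the smooth part of $C$. A zero
of order $l$ corresponds to a point of type $A_{l-1}$.
\end{itemize}

\begin{lemma}
\label{lem:cubic}
With this notation, the following statements hold.
\begin{enumerate}
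\item[(i)]
The stabilizer $G_p \subseteq \Aut(X)$ of $p$ is isomorphic to the
group of all $[A] \in \PGL(3)$ such that $q \circ A \in \KK^* q$ and
$c \circ A \equiv \gamma c \bmod q$ for some $\gamma \in \KK^*$.
\item[(ii)]
Any two nodes of $X$ are exchanged by an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear map fixing $p$ acts on $(x,y,z)$ by some $A \in \GL(3)$ and
sends $s$ to $as + \ell(x,y,z)$ with $a \ne 0$. It multiplies the
equation by $\gamma$ if and only if
$$
a \, (q \circ A) \ = \ \gamma q,
\qquad\qquad
c \circ A \ = \ \gamma c - \ell \cdot (q \circ A).
$$
These conditions can be met precisely for the matrices $A$ in~(i). As
$q$ does not divide $c$, the matrix $A$ determines $\gamma$, $\ell$ and
$a$. This proves~(i).

For~(ii), put the nodes at $[0,0,1,0]$ and $[0,0,0,1]$. The equation
becomes
$$
zs \, \ell + z g_1 + s g_2 + h \ = \ 0
$$
with forms $\ell, g_1, g_2, h$ in $x,y$ of degrees $1,2,2,3$. Both
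tangent cones have rank three, so $\ell$ is nonzero and divides neither
$g_1$ nor $g_2$. After rescaling $z$, we thus have
$g_1 - g_2 = \ell\ell'$ with $\ell'$ linear. Substituting $s - \ell'$
for $s$ gives the equation
$zs\,\ell + (z+s) g_2 + h - \ell' g_2 = 0$, which is symmetric in $z$
and $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
\emph{Cases $A_1$, $2A_1$, $A_2A_1$ and $3A_1$.}
Let $p$ be a node. By Lemma~\ref{lem:cubic}~(i), the group $G_p$
consists of the automorphisms of $C \cong \PP^1$ preserving the divisor
of $c$. This divisor has the multiplicities
$$
(1,1,1,1,1,1), \qquad (2,1,1,1,1), \qquad (3,1,1,1), \qquad (2,2,1,1),
$$
respectively. Its support is general, since every effective divisor of
degree six on $C$ is cut out by a cubic.

By the cross ratio, the stabilizer of a general set of four points in
$\PP^1$ is the Klein four-group, acting simply transitively on them. A
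general set of five or six points has trivial stabilizer. Indeed, any
two of its four-point subsets are inequivalent, as one sees by moving a
point that lies in only one of them. So a symmetry preserves each of
these subsets, and hence fixes each point.

Thus $G_p$ is trivial in the first three cases. For $3A_1$, it has
order two and exchanges the other two nodes. By
Lemma~\ref{lem:cubic}~(ii), the index of $G_p$ in $\Aut(X)$ is the
number of nodes. So $\Aut(X)$ has order $1$, $2$, $1$, $6$,
respectively, and in the last case it acts as $S_3$ on the nodes.

\smallskip

In the remaining cases, $q = xy$. We may reduce $c$ modulo $xy$ by
adding a linear form to $s$. Up to a scalar, a matrix $A$ with
$q \circ A \in \KK^*q$ sends $(x,y,z)$ to
$$
{\rm (I)} \quad (\xi x, \, \eta y, \, z + \ell)
\qquad \text{or} \qquad
{\rm (II)} \quad (\xi y, \, \eta x, \, z + \ell),
$$
where $\xi,\eta \in \KK^*$ and $\ell$ is linear in $x,y$. We compare
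coefficients in $c \circ A \equiv \gamma c \bmod xy$.

\smallskip

\emph{Cases $A_2$ and $2A_2$.}
Completing the cube in $z$, we reach
$$
c \ = \ z^3 + z(ax^2 + a'y^2) + bx^3 + b'y^3 .
$$
For $A_2$, all four coefficients are general. For $2A_2$, there is a
triple zero, say on $x=0$, so $a'=b'=0$ and $a,b$ are general. The
terms with $z^3$ and $z^2$ give $\gamma = 1$ and $\ell = 0$. Form~(II)
requires $a\xi^2 = a'$ and $b\xi^3 = b'$, which has no solution in
either case. Form~(I) requires
$$
a\xi^2 = a, \qquad b\xi^3 = b, \qquad a'\eta^2 = a', \qquad b'\eta^3 = b'.
$$
For $A_2$, this forces $\xi = \eta = 1$, so $\Aut(X) = G_p$ is trivial.
For $2A_2$, it forces only $\xi = 1$. Then $G_p \cong \KK^*$ acts by
$(y,s) \mapsto (\eta y, \eta^{-1}s)$. The involution
$y \leftrightarrow s$ exchanges the two singular points and acts on
$G_p$ by inversion. Hence $\Aut(X) \cong \KK^* \rtimes \ZZ/2\ZZ$.

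\smallskip

\emph{Case $A_3$.}
Rescale $x$ and $y$ so that the terms of $c$ involving $z$ are
$z^2(x+y) + z(ax^2+a'y^2)$. Substituting $z - (ax+a'y)/2$ for $z$ and
reducing modulo $xy$, we reach
$$
c \ = \ z^2(x+y) + bx^3 + b'y^3
$$
with $b,b'$ general. The terms with $z^2$ give $\xi = \eta = \gamma$.
Those with $z$ give $\ell \cdot (x+y) \equiv 0 \bmod xy$, so
$\ell = 0$. Form~(II) requires $b\xi^2 = b'$ and $b'\xi^2 = b$, which
is impossible for $b' \ne \pm b$. Form~(I) satisfies the congruence if
and only if $\xi^2 = 1$. Hence $\Aut(X) = G_p \cong \ZZ/2\ZZ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArDeHaLa}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
\emph{Cox rings}. Cambridge Studies in Advanced Mathematics 144,
Cambridge University Press, 2015.

\bibitem{ArHaHeLi}
I.~Arzhantsev, J.~Hausen, E.~Herppich, A.~Liendo:
\emph{The automorphism group of a variety with torus action of
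complexity one}. Mosc. Math. J. 14 (2014), 429--471.

\bibitem{BeHa}
F.~Berchtold, J.~Hausen:
\emph{GIT equivalence beyond the ample cone}.
Michigan Math. J. 54 (2006), 483--515.

\bibitem{Br}
M.~Brion:
\emph{Notes on automorphism groups of projective varieties}.
Lecture notes, 2018.

\bibitem{BrWa}
J.~W.~Bruce, C.~T.~C.~Wall:
\emph{On the classification of cubic surfaces}.
J. London Math. Soc. (2) 19 (1979), 245--256.

\bibitem{BrGuTr}
W.~Bruns, J.~Gubeladze, N.~V.~Trung:
\emph{Normal polytopes, triangulations, and Koszul algebras}.
J. Reine Angew. Math. 485 (1997), 123--160.

\bibitem{ChPr}
I.~Cheltsov, Yu.~Prokhorov:
\emph{Del Pezzo surfaces with infinite automorphism groups}.
arXiv:2007.14202.

\bibitem{Co}
D.~A.~Cox:
\emph{The homogeneous coordinate ring of a toric variety}.
J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{EwWe}
G.~Ewald, U.~Wessels:
\emph{On the ampleness of invertible sheaves in complete projective
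toric varieties}. Results Math. 19 (1991), 275--278.

\bibitem{HaKeWo}
J.~Hausen, S.~Keicher, R.~Wolf:
\emph{Computing automorphisms of Mori dream spaces}.
Math. Comp. 86 (2017), 2955--2974; arXiv:1511.05059.

\bibitem{Ke1}
S.~Keicher:
\emph{Computing the GIT-fan}.
Internat. J. Algebra Comput. 22 (2012), 1250064.

\bibitem{Ke2}
S.~Keicher:
\emph{A software package to compute automorphisms of graded algebras}.
arXiv:1704.05078.

\bibitem{Na}
B.~Nasserden:
\emph{Some applications of the minimal model program in arithmetic
dynamics}. arXiv:2212.01932.

\bibitem{Qu}
A.~Quedo:
\emph{Automorphisms of hypersurfaces in polarized varieties}.
arXiv:2610.00709.

\bibitem{Sa}
Y.~Sakamaki:
\emph{Automorphism groups on normal singular cubic surfaces with no
parameters}. Trans. Amer. Math. Soc. 362 (2010), 2641--2666.

\bibitem{Vi}
N.~Virin:
\emph{Automorphisms of Du Val del Pezzo surfaces}. arXiv:2312.08498.

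\bibitem{Wa}
W.~C.~Waterhouse:
\emph{Introduction to affine group schemes}.
Graduate Texts in Mathematics 66, Springer, 1979.

\bibitem{Ya}
T.~Yasuda:
\emph{The isomorphism problem of projective schemes and related
algorithmic problems}. arXiv:2107.09277.

\end{thebibliography}

\end{document}
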